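# Sharp velocity estimates for random walks in random environment without ellipticity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compare the velocity of a random walk in a random environment on $\mathbb Z^d$, $d\ge2$, with its mean local drift. The upper estimate of Laurent, Ramírez, Sabot and Saglietti is shown to hold for every i.i.d. law, elliptic or not. The error has the optimal order $\epsilon^3$, times a logarithm if $d=2$, where $\epsilon$ is now only the $L^2$ size of the disorder. With an explicit second-order term and the $L^3$ size, the estimate extends to all stationary laws with a finite range of dependence. The matching lower bound holds under a negative moment of order $1/2$ in the i.i.d. case, and no smaller order suffices.

## 1. Introduction and Main Results

In dimension two and higher, the velocity of a random walk in random environment (RWRE) can rarely be computed, so one tries to compare it with the mean local drift. Laurent, Ramírez, Sabot and Saglietti [LRSS17] bounded it from above by this drift plus a small error. They assumed that the environment is i.i.d. and uniformly close to the simple symmetric random walk (SSRW), and that the drift is not too small. We prove the upper bound with the optimal error and with no ellipticity, uniform smallness or drift condition. We also relax independence.

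Let $d\ge2$ and $V=\{\pm e_1,\dots,\pm e_d\}$. An *environment* $\omega$ assigns a probability vector $(\omega(x,e))_{e\in V}$ to each $x\in\mathbb Z^d$. Zero entries are allowed. Under the *quenched law* $P_{x,\omega}$, the walk $(X_n)$ starts at $x$ and steps from $y$ to $y+e$ with probability $\omega(y,e)$. The environment has law $\mathbb P$, and $P_x=\mathbb P\otimes P_{x,\omega}$ is the *annealed law*. Our only standing assumption is the following.

**Finite range condition** (FR)$_R$. The law $\mathbb P$ is translation invariant, and the restrictions of $\omega$ to two sets at $\ell^\infty$-distance greater than $R\in\mathbb N_0$ are independent. The case $R=0$ is the i.i.d. case.

We measure the disorder by
$$\xi(x,e)=\omega(x,e)-\frac1{2d},\qquad \beta(x)=\sum_{e\in V}|\xi(x,e)|,\qquad M_k=\mathbb E[\beta(0)^k],$$
and exclude the trivial case $M_1=0$. Put $\Theta=1$ if $d\ge3$ and $\Theta=\log(4/M_1)$ if $d=2$.

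Let $\vec d(x)=\sum_e\omega(x,e)e$ be the *local drift* and $\vec\lambda=\mathbb E\vec d(0)$. Let $G$ be the Green's function of the SSRW if $d\ge3$, and minus its potential kernel if $d=2$. Define
$$\vec\Lambda=\vec\lambda+\sum_{|y|_\infty\le R}\ \sum_{e\in V}G(y-e)\operatorname{Cov}\big(\omega(0,e),\vec d(y)\big).\tag{1}$$
In the i.i.d. case $\vec\Lambda=\vec\lambda$, because $G$ is constant on $V$.

**Velocity estimate** (VE)$_\Delta$. We say that (VE)$_\Delta$ holds if both of the following are true for every $l\in\mathbb S^{d-1}$.

(a) $P_0$-a.s., $\displaystyle\limsup_{n\to\infty}\frac{X_n\cdot l}n\le(\vec\Lambda\cdot l+\Delta)_+$.

(b) If $\vec\Lambda\cdot l>\Delta$, then $X_n\cdot l\to+\infty$ a.s. on the event that the walk has infinite range, and $P_0(\inf_nX_n\cdot l\le-k)$ decays exponentially in $k$.

The hypothesis of (b) is open in $l$, so (b) gives Sznitman's condition $(T)$ [Sz01].

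**Theorem 1.** *Every law satisfying (FR)$_R$ satisfies (VE)$_\Delta$ with $\Delta=C(d,R)\,\Theta M_3$.*

For i.i.d. laws the error is smaller. Let $m=\mathbb E\xi(0,\cdot)$, $|m|=\sum_e|m(e)|$ and $\sigma^2=\sum_e\operatorname{Var}\omega(0,e)$.

**Theorem 2.** *Every i.i.d. law satisfies (VE)$_\Delta$ with $\Delta=C(d)\,\Theta M_1M_2$. If $|m|\le c(d)$, one may even take*
$$\Delta=\begin{cases}C(d)\,\sigma^2\big(|m|+\sigma^2\big)&\text{if }d\ge3,\\ C\,\sigma^2\big(M_1+\Theta(|\vec\lambda|+\sigma^2)\big)&\text{if }d=2.\end{cases}\tag{2}$$

A lower bound requires some control of traps. Put $\kappa=1/(4d)$, $J=(R+1)^d$, $\underline\omega(x)=\min_e\omega(x,e)$ and
$$\chi=\Big(\mathbb E\big[\underline\omega(0)^{-J/2};\ \underline\omega(0)<\kappa\big]\Big)^{1/J}.$$
Let $T_n$ be the first time $k$ with $X_k\cdot l\ge n$. For i.i.d. laws with $\underline\omega(0)>0$ a.s., the limit $\vec v=\lim X_n/n$ exists a.s., and $\vec v\cdot l$ is deterministic if the walk is a.s. transient in direction $l$ [SZ99, Ze02].

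**Theorem 3.** *Let $\Delta$ be as in Theorem 1 or, for i.i.d. laws, as in Theorem 2. There are $c,C>0$, depending only on $d$ and $R$, such that:*

(i) *If $\chi\le c$ and $\vec\Lambda\cdot l>\Delta$, then $\displaystyle\limsup_{n\to\infty}\frac{E_0[T_n]}n\le\frac{1+C\chi^2}{\vec\Lambda\cdot l-\Delta}$.*

(ii) *If the law is i.i.d. and $\chi<\infty$, then $|\vec v-\vec\lambda|\le3\Delta+C\chi^2|\vec\lambda|$ a.s.*

The setting of [LRSS17] is that of i.i.d. laws carried by $\Omega_\epsilon=\{|\xi(x,e)|\le\epsilon/(4d)\text{ for all }x,e\}$, with $\epsilon\le1$. There $\chi=0$ and $\beta\le\epsilon/2$. Using also $M_1\ge M_2/2$, we get the following.

**Corollary 4.** *For an i.i.d. law carried by $\Omega_\epsilon$, almost surely*
$$|\vec v-\vec\lambda|\le C\epsilon^3\quad(d\ge3),\qquad|\vec v-\vec\lambda|\le C\epsilon^3+C\epsilon^2|\vec\lambda|\log(2/\epsilon)\quad(d=2).$$

The errors $\Theta M_3$ and $\Theta M_1M_2$, including the logarithm, cannot be improved. Neither can the order $1/2$ of the moment defining $\chi$ for i.i.d. laws.

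**Proposition 5.**

(i) *Let $\gamma,q\in(0,\frac12]$, let $(\zeta_x)$ be i.i.d. Bernoulli$(q)$, and let $\omega(x,e)=\frac1{2d}(1+\gamma\zeta_x\,e\cdot e_1+\gamma q\,e\cdot e_2)$. Then $M_k\asymp\gamma^kq$ for $k\le3$, and $\vec\lambda\cdot(e_2-e_1)=0$. If $\gamma q$ is small, then $\vec v\cdot(e_2-e_1)\ge c\,\Theta M_1M_2$.*

(ii) *For every small $q$ there is an i.i.d. law, with $M_1\asymp\vec\lambda\cdot e_1\asymp q$, whose walk is transient in direction $e_1$ and has $\vec v\cdot e_1=0$. It satisfies $\mathbb E[\underline\omega(0)^{-a};\underline\omega(0)<\kappa]\le C_aq$ for all $a<\frac12$.*

We now compare with earlier work. Sabot [Sa04] expanded the velocity when the drift is of order $\epsilon$. Sznitman [Sz03] proved ballisticity on $\Omega_\epsilon$ when $\vec\lambda\cdot e_1\ge\epsilon^{\alpha(d)-\eta}$, where $\alpha(3)=2.5$ and $\alpha(d)=3$ for $d\ge4$. Under that condition, with $\alpha(2)=2$, the main theorem of [LRSS17] gives $0<\vec v\cdot e_1\le\vec\lambda\cdot e_1+O(\epsilon^{\alpha(d)-\delta})$. Corollary 4 contains this statement.

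Ramírez and Saglietti [RS19] and Fukushima and Ramírez [FR19] lowered the drift threshold using moments of the environment, still on $\Omega_\epsilon$. The latter paper ends by asking for Green's function bounds when the perturbation is only stochastically small. Proposition 9 below gives such a bound.

Without uniform ellipticity, velocity bounds are known for Dirichlet laws [ES06]. Moment criteria for ballisticity, assuming a condition of type $(T)$, are given in [CR14, BRS16, FK16]. The exponent $1/2$, and the edge trap behind Proposition 5(ii), appear in [CR14]. The recent preprint [OA26] derives ballisticity from directional transience for uniformly elliptic i.i.d. laws. We do not use it.

The correction in (1) is needed for dependent laws. Take i.i.d. fair signs $s_x$ and $\omega(x,e)=\frac1{2d}(1+\gamma s_x\,e\cdot e_1+\gamma s_{x+e_2}\,e\cdot e_2)$. Then $\vec\lambda=0$, but $\vec\Lambda\cdot e_1=\gamma^2(G(0)-G(2e_2))/(2d^2)>0$. By Theorem 1, this walk is transient in direction $e_1$ for small $\gamma$.

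Our starting point is Kalikow's idea of weighting the drift by the Green's function [K81]. As in [Sa04], we use geometric killing and one-site perturbation formulas. To handle degenerate sites, we stop the clock while the walk is inside one of their clusters. We prove a finite energy bound for the resulting weights, and a gradient estimate for the Green's function up to distance $1/M_1$ that is uniform in the environment farther away. Together they control a spatial average of Kalikow's drift, which is enough for a Lyapunov argument.

Section 2 fixes notation. Sections 3 to 5 prove Theorems 1 and 2. Section 6 proves Theorem 3 and Proposition 5.

## 2. Preliminaries

### 2.1. General notation

Constants $c,C$ depend only on $d$ and $R$ unless indicated. We write $t=M_1$ and assume that $t$ is small. Otherwise $M_2$ and $M_3$ are bounded below, and so is $\sigma$ if $|m|\le c$. The theorems then hold trivially with a large constant. We may also assume $\sigma>0$.

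Let $|x|$ be the Euclidean norm, $\langle x\rangle=\max(1,|x|)$, $B_n(x)=\{y\in\mathbb Z^d:|y-x|<n\}$ and $B_n=B_n(0)$. The outer boundary of $B$ is $\partial B$, and $\bar B=B\cup\partial B$. We put $\nabla u(x)=(u(x+e)-u(x))_{e\in V}$, with the maximum norm.

Split $\mathbb Z^d$ into the $J$ cosets of $(R+1)\mathbb Z^d$. Hölder's inequality then gives, for nonnegative functions $f_y$ of $\omega(y)$,
$$\mathbb E\prod_yf_y\le\prod_y\big(\mathbb Ef_y^J\big)^{1/J}.\tag{3}$$

### 2.2. Holes

A site $x$ is *degenerate* if $\underline\omega(x)<\kappa$. It then has $\beta(x)\ge\kappa$. The probability $p$ of this event satisfies $p\le C\min(M_3,\sigma^2)$.

Two sites are *$\ast$-adjacent* if their $\ell^\infty$-distance is $1$. The *fill* of a finite $\ast$-connected set $A$ is the complement of the infinite nearest-neighbor component of $A^c$. The *ring* of this fill consists of the sites outside it that are $\ast$-adjacent to it. The ring has at most $3^d|A|$ sites and is nearest-neighbor connected (Kesten's lemma, see [Ti13]). The fills of two $\ast$-components of one set are either nested, or each is disjoint from the other and from its ring.

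We use two standard lattice animal bounds.

- At most $C^k$ $\ast$-connected sets of size $k$ have a fill containing a given site.
- At most $C^{k+|I|}$ sets of size $k$ have all their $\ast$-components meeting a given set $I$.

Both remain true for any fixed finite range of adjacency.

A *cluster* is a $\ast$-component of the set of degenerate sites. By (3) and these bounds, a.s. all clusters are finite and each site lies in finitely many of their fills. This persists when finitely many sites are changed.

A *hole* is a maximal fill of a cluster that has at least two sites. Let $\mathcal C$ be the complement of the union of the holes. Thus the degenerate sites of $\mathcal C$ are isolated, and rings of maximal fills consist of nondegenerate sites of $\mathcal C$.

A *$\kappa$-path* is a path in $\mathcal C$ all of whose steps have probability at least $\kappa$. By going around maximal fills along their rings, we obtain:

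**(P)** If a lattice path $I$ joins two sites of $\mathcal C$, and the clusters meeting $I$ have total size $n$, then the two sites are joined by a $\kappa$-path of length at most $C(|I|+n)$.

If the starting site is degenerate, the first step goes to its most likely neighbor.

The walk may get stuck in a hole. We therefore change the dynamics as follows. At a degenerate site from which $\mathcal C$ cannot be reached, the walk takes an SSRW step. The new walk leaves every hole. It agrees with the original one until the latter is confined to a hole forever.

The symbols $\xi,\beta,\vec d$ and $\mathcal C$ always refer to the unchanged environment. If $L$ and $L_0$ are the generators of the new walk and of the SSRW, then
$$|(L-L_0)u|\le\beta|\nabla u|\ \text{ everywhere},\qquad(L-L_0)u=\xi\cdot\nabla u\ \text{ on }\mathcal C.$$

Let $Y_0,Y_1,\dots$ be the positions of the new walk at its successive visits to $\mathcal C$. Let $\hat L$ be the generator of this chain.

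### 2.3. Green's functions and operators

We use the following facts about the SSRW [LL10, Chapters 4 and 6]. We have $-L_0G=\mathbf 1_0$. The first and second differences of $G$ are $O(\langle x\rangle^{1-d})$ and $O(\langle x\rangle^{-d})$. For $B=B_n(x_0)$, the killed Green's function satisfies
$$G_B(x,z)\le C\langle x-z\rangle^{2-d}\log\frac{8n}{\langle x-z\rangle},\qquad|\nabla G_B(\cdot,z)(x)|\le C\langle x-z\rangle^{1-d}\ \text{ if }x\in B_{n/2}(x_0),\tag{4}$$
and $G_B(x,z)\ge cn^{2-d}$ for $x,z\in B_{2n/3}(x_0)$. Functions that are $L_0$-harmonic obey the Harnack inequality and the interior gradient estimate.

For $\delta\in(0,1]$ put
$$g(x,z)=\sum_{n\ge0}(1+\delta)^{-n-1}P_{x,\omega}(Y_n=z).$$
This vanishes for $z\notin\mathcal C$. For $z\in\mathcal C$, it is the unique bounded solution of $(\delta\mathbf 1_{\mathcal C}-L)g(\cdot,z)=\mathbf 1_z$.

The function $h=g(z,z)-g(\cdot,z)$ satisfies $h\ge0$, $h(z)=0$ and $Lh\le1$. Hence $h(x)\le C^n$ whenever $x$ can be reached from $z$ in $n$ steps of probability at least $\kappa$. In particular, using the ring of $z$ if $z$ is degenerate,
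$$|\nabla g(\cdot,z)(z)|\le C.\tag{5}$$

Primes will refer to a modified environment $\omega'$. If $\omega'$ is obtained by giving a site $y\in\mathcal C$ a nondegenerate value, then $\mathcal C'=\mathcal C$. With $a=\omega(y)-\omega'(y)$, the resolvent identity reads
$$g(x,z)-g'(x,z)=g'(x,y)\,a\cdot\nabla g(\cdot,z)(y)=g(x,y)\,a\cdot\nabla g'(\cdot,z)(y).\tag{6}$$

For $\eta\in(0,1]$, an *$\eta$-weight* is a bounded function $w:\mathbb Z^d\to(0,\infty)$ whose logarithm is $\eta$-Lipschitz. Given $w$, put
$$Z=\sum_xw(x)\,\mathbb Eg(0,x),\qquad\rho(z)=\frac1Z\sum_xw(-x)g(x,z).$$
By translation invariance, $\mathbb E\rho(0)=1$ and $\mathbb E\rho(z)\le e^{\eta|z|}$. Also, for a stationary field $\Psi$,
$$\sum_{n\ge0}(1+\delta)^{-n-1}E_0[w(Y_n)\Psi(Y_n)]=Z\,\mathbb E[\rho(0)\Psi(0)].\tag{7}$$
All estimates below are uniform in $\delta$ and $w$.

## 3. Proof of Theorems 1 and 2 (Part I): finite energy

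The goal of this section is the following bound.

**Proposition 6.** *Let $S\ne\emptyset$ be finite, and let $F\ge0$ depend only on $\omega|_S$. Let $\omega'$ be a measurable function of $\omega$ that agrees with $\omega$ off $S$. Then, for $|z|\le1/\eta$,*
$$\mathbb E[\rho'(z)F]\le C^{|S|}\,\mathbb EF.$$

### 3.1. Local modifications

Let $\delta\in[0,1]$ and $U\subseteq\mathbb Z^d$, with $\delta>0$ or $U$ finite. Let $f\ge0$ have finite support. At each visit to a site $x$ the walk collects the reward $f(x)$. It then dies with probability $1$ if $x\notin U$, and with probability $\delta/(1+\delta)$ if $x\in U\cap\mathcal C$. Let $h(x)$ be the expected total reward. The function $g(\cdot,z)$ is of this form.

**Lemma 7.**

(i) *If $\omega$ and $\omega'$ differ only at a site $y\in\mathcal C$ that is nondegenerate for both, then $h\le e^{C|\omega(y)-\omega'(y)|}h'$.*

(ii) *Let $D$ be a fill whose ring $\Gamma$ consists of at most $k$ nondegenerate sites of $\mathcal C$. Suppose that $D\cup\Gamma\subseteq U$, that $f=0$ on $D$, and that $\omega'=\omega$ off $D$. Suppose also that $\omega'$ is* $k$-open *in $D$, meaning that each site of $D\cap\mathcal C'$ is joined to $\Gamma$ by a $\kappa$-path of length at most $k$. Then $h\le C^kh'$.*

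*Proof.* We begin with (ii). No cluster crosses $\Gamma$, so $\mathcal C$ and the dynamics are unchanged off $D$. Let $h^\circ(x)$ be the expected reward before hitting $D\cup\Gamma$, and $q(x)$ the probability of hitting that set alive. For $v\in\Gamma$ put
$$a_v=f(v)+\frac{\sum_e\omega(v,e)h^\circ(v+e)}{1+\delta},\qquad b_v=\frac{\delta+\sum_e\omega(v,e)(1-q(v+e))}{1+\delta}.$$
None of these quantities depends on $\omega|_D$.

Fix $y\in\Gamma$. Let $\nu(v)$ be the expected number of visits to $v$ by the walk started at $y$, before it returns to $y$ or dies. By renewal at $y$,
$$h(y)=\frac{\sum_{v\in\Gamma}\nu(v)a_v}{\sum_{v\in\Gamma}\nu(v)b_v+\frac\delta{1+\delta}\sum_{v\in D\cap\mathcal C}\nu(v)}.$$

Since $\Gamma$ is connected and nondegenerate, $\nu$ and $\nu'$ lie in $[C^{-k},C^k]$ on $\Gamma$. By openness, $\nu'\le C^k$ on $D\cap\mathcal C'$. As $|D|\le k^d$, the last term of the denominator is at most $C^kb_y$ for $\omega'$. Hence $h(y)\le C^kh'(y)$.

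On $D\cup\Gamma$ we have $h\le\max_\Gamma h\le C^kh(y)$, and openness gives $h'\ge C^{-k}h'(y)$. The strong Markov property at the hitting time of $D\cup\Gamma$ completes the proof of (ii).

For (i) we may assume $y\in U$. Use the same notation with $D=\emptyset$ and $\Gamma=\{y\}$. Then $h=h^\circ+q\,a_y/b_y$, and $a_y,b_y$ are affine in $\omega(y)$ with nonnegative coefficients. ∎

### 3.2. Proof of Proposition 6

We may assume $z\in S$.

*Isolating $S$.* Split the union of $S$ and the set of degenerate sites into *groups*, by linking sites at $\ell^\infty$-distance at most $2R+1$. The $\ell^\infty$ $R$-neighborhoods of the groups are the $\ast$-components of their union. Among their fills, let $D_1,\dots,D_j$ be the maximal ones that meet $S$. Let $A_1,\dots,A_j$ be the corresponding groups, and $D=\bigcup D_i$. The rings of the $D_i$ meet none of these fills, so they consist of nondegenerate sites of $\mathcal C$.

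For $x\in D_i$, let $I_x$ be the segment from $x$ in direction $e_1$ up to its first site outside $D_i$. It has length at most $C|A_i|$. Let $y$ be the endpoint of $I_z$, and let $A_0$ be the union of the groups meeting $I_z$. Put
$$A=S\cup A_0\cup\dots\cup A_j,\qquad k=|A|.$$
The $R$-neighborhood of $A$ lies in $D$, and all sites of $A\setminus S$ are degenerate.

There are at most $C^k$ possible families $(A_0,\dots,A_j)$ with a given $k$. Indeed, one chooses a point of $S$ in each $D_i$, then the sizes $|A_i|$, and then applies the two animal bounds. Fix one such family, and let $E$ be the event that it occurs.

*Resampling $D$.* On $E$, if $z\in\mathcal C'$, then (P) gives a $\kappa$-path for $\omega'$ from $z$ to $y$ of length at most $Ck$. Thus $\rho'(z)\le C^k\rho'(y)$. Let $\omega''$ agree with $\omega$ off $D$ and be $C_0|A_i|$-open in each $D_i$. Applying Lemma 7(ii) to each $D_i$ gives
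$$\rho'(z)\le C^k\rho''(y)\quad\text{on }E.\tag{8}$$

The *core* of $D_i$ is the set of its sites at $\ell^\infty$-distance greater than $R$ from $D_i^c$. It omits at most $C|A_i|$ sites of $D_i$. Let $O_i$ be the event that there are no $x\in D_i$ and $W\subseteq D_i$ with the following three properties:

- $|W|\ge C_1|A_i|$;
- each $\ast$-component of $W$ meets $I_x$;
- all sites of $W$ in the core are degenerate.

For $C_1$ large and then $p$ small,
$$\mathbb P(O_i^c)\le|D_i|\sum_{n\ge C_1|A_i|}C^np^{n/(2J)}\le\tfrac12.$$

The events $O_i$ are independent of each other and of $\omega|_{D^c}$. When the rings are nondegenerate and lie in $\mathcal C$, (P) shows that $O_i$ implies $C_0|A_i|$-openness, for a suitable $C_0$. We now sample $\omega''$ in (8) from the conditional law given $\omega|_{D^c}$. This yields
$$\rho'(z)\le C^k2^j\,\mathbb E\big[\rho(y)\,\big|\,\omega|_{D^c}\big]\quad\text{on }E.$$

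*Summation.* The right side is independent of $\omega|_A$, and $\mathbb E\rho(y)\le C^k$. By (FR)$_R$ and (3),
$$\mathbb E[\rho'(z)F;E]\le C^k\,\mathbb E[F;\ A\setminus S\text{ is degenerate}]\le C^kp^{(k-C|S|)_+/J}\,\mathbb EF.$$
Summing over the families and over $k$ proves the proposition. ∎

### 3.3. Two consequences

Let $\mathsf D(x)$ be the largest distance from $x$ to a site of a hole containing or adjacent to $x$, or to a site of its ring. Put $\mathsf D(x)=1$ if there is no such hole. Summing Proposition 6 over the possible clusters gives
$$\mathbb E\big[\rho'(z)e^{\mathsf D(x)};\ \mathsf D(x)>1\big]\le C^{|S|}\sum_{k\ge2}C^kp^{k/J}\le C^{|S|}p^{2/J}.\tag{9}$$
The same sum shows that $\mathbb Ee^{\mathsf D(0)}\le C$.

Let $N$ be a large constant, to be fixed in Section 4. Let $r$ be the power of two with $\frac12<rtN^{d-1}\le1$. Define
$$\Xi(x)=\sum_{y\in B_{200r}}\beta(y)\min\Big(1,\frac N{|x-y|}\Big)^{d-1}.$$
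Let $\mathcal G$ be the event that, for every $x\in B_{200r}$, this sum with the term $y=0$ omitted is at most $K-2$. Thus $\mathcal G$ does not depend on $\omega(0)$, and on $\mathcal G$ we have $\Xi\le K$ in $B_{200r}$.

**Lemma 8.** *There is $K=K(d,R)$, independent of $N$, such that for $t$ small in terms of $N$, and $S,\omega',z$ as in Proposition 6,*
$$\mathbb E[\rho'(z);\mathcal G^c]\le C^{|S|}t^{d+10}.$$

*Proof.* Fix $x$. Put $\theta=\log(1/t)/(8J)$ and $c_y=\exp\{2\theta\min(1,N/|x-y|)^{d-1}\}-1$. Since $\beta\le2$, convexity gives $e^{\theta\Xi(x)}\le\prod_y(1+c_y\beta(y))$. Expand the product, apply Proposition 6 to each term, and use (3):
$$\mathbb E[\rho'(z)e^{\theta\Xi(x)}]\le C^{|S|}\,\mathbb E\prod_y(1+Cc_y\beta(y))\le C^{|S|}\exp\Big\{Ct\sum_yc_y(1+c_y)^J\Big\}.$$

The sites with $|x-y|\le\theta N$ contribute at most $C\sqrt t\,(\theta N)^d\le1$ to the exponent. The others contribute at most $Ct\theta N^{d-1}r\le C_2\theta$, where $C_2$ does not depend on $N$. So the event $\{\Xi(x)>K-2\}$ has weight at most $C^{|S|}t^{(K-2-C_2)/(8J)}$. Sum over $x$ and choose $K$ large. ∎

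## 4. Proof of Theorems 1 and 2 (Part II): Green's function estimates

**Proposition 9.** *For a suitable $N=N(d,R)$, the following holds if $\delta\le\delta_0(r)$. On $\mathcal G\cap\{0\in\mathcal C\}$, the function $u=g(\cdot,0)$ satisfies*
$$\delta u\le Cr^{-d},\qquad|\nabla u(x)|\le C\langle x\rangle^{1-d}\quad(x\in B_{16r}),\tag{10}$$
$$\nabla u(x)=\nabla G(x)+\sum_{z\in B_r}\nabla G(x-z)\,(L-L_0)u(z)+O(r^{1-d})\quad(x\in B_r).\tag{11}$$

Until the end of the proof of (10), constants do not depend on $N$ unless indicated, and all balls lie in $B_{100r}$.

On $\mathcal G$, each ball of radius $N$ contains at most $K/\kappa$ degenerate sites. Since $0\in\mathcal C$, all holes meeting $B_{100r}$ therefore have bounded diameter. Hence there is a constant $n_0$ such that the nondegenerate sites of $\mathcal C$ make up at least half of each ball of radius $n\ge n_0$.

For $B=B_n(x_0)$ with $n\ge4N$, (4) and $\Xi\le K$ give
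$$\sum_{z\in B}G_B(x,z)\beta(z)\le C\frac nN\log N,\qquad\sum_{z\in B}\beta(z)\operatorname*{osc}_{\bar B_N(x_0)}G_B(\cdot,z)\le C\log N.\tag{12}$$
For the second bound, note that the oscillation is at most $CN|z-x_0|^{1-d}$ if $|z-x_0|\ge3N$, and at most $C\log N$ otherwise.

### 4.1. Regularity of solutions

Call $h$ a *solution* in $B$ if $-Lh=\pi\mathbf 1_{\mathcal C}$ in $B$ for a constant $\pi$.

**Lemma 10.** *There are $\alpha\in(0,1)$ and $C,C_*$ such that the following holds for large $N$. A solution in $B_n(x_0)$ satisfies*
$$|\nabla h(x_0)|\le CN^{1-\alpha}n^{-1}\Big(\operatorname*{osc}_{\bar B_n(x_0)}h+|\pi|n^2\Big).\tag{13}$$
*If $n\ge n_0$, $\pi\ge0$, and $h$ is a solution in $B_{2n}(x_0)$ that is nonnegative on $\bar B_{2n}(x_0)$, then*
$$\max_{B_n(x_0)}h+\pi n^2\le C_*\min_{B_n(x_0)}h.\tag{14}$$

*Proof. Step 1: (14) for $n\le20N$.* The sum of $\beta$ over $B_{3n}(x_0)$ is at most $C$. If $n_0$ is large, we can choose $n'\in[3n/2,2n]$ so that each maximal fill meeting $B=B_{n'}(x_0)$ lies in $B$ together with its ring.

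Use Lemma 7 with $\delta=0$ and $U=B$. Take the reward equal to $h$ on $\partial B$, and to $\pi$ on the nondegenerate sites of $\mathcal C\cap B$. The expected total reward lies between $h/2$ and $h$, because the degenerate sites of $\mathcal C$ are isolated.

Keeping this reward, replace the environment by the SSRW, first on each of the boundedly many maximal fills and then on the other sites. By Lemma 7, applied in both directions, the expected reward changes by a bounded factor. For the SSRW, the boundary part obeys the Harnack inequality. The other part is at most $C\pi n^2$ on $B$ and at least $c\pi n^2$ on $B_n(x_0)$. This proves (14) in this range.

The same comparison shows that any solution differs on $B$ from an $L$-harmonic function by $O(|\pi|n^2)$. Hence
$$\operatorname*{osc}_{B_n(x_0)}h\le(1-c)\operatorname*{osc}_{\bar B_{2n}(x_0)}h+C|\pi|n^2.$$
Iterating, we find $\alpha\in(0,1)$ such that solutions in $B_n(x)$ with $n\le N$ satisfy
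$$|\nabla h(x)|\le Cn^{-\alpha}\Big(\operatorname*{osc}_{\bar B_n(x)}h+|\pi|n^2\Big).\tag{15}$$

*Step 2: proof of (13).* On any ball $B$ in which $h$ is a solution, we can write
$$h=h_1+h_2,\qquad h_2=\sum_{z\in B}G_B(\cdot,z)(L-L_0)h(z),\tag{16}$$
where $-L_0h_1=\pi\mathbf 1_{\mathcal C}$ in $B$ and $h_1=h$ on $\partial B$.

Let $\mathcal N$ be the bracket in (13), and put $s(x)=n-|x-x_0|$. Let $W=\max_{B_n(x_0)}s|\nabla h|$, attained at $x$. If $s(x)\le10N$, then (15) gives $W\le CN^{1-\alpha}\mathcal N$.

Otherwise use (16) on $B=B_{s(x)/2}(x)$, where $|\nabla h|\le2W/s(x)$. On $\bar B_N(x)$, the oscillation of $h_1$ is at most $CN\mathcal N/s(x)$. By (12), that of $h_2$ is at most $CW\log N/s(x)$. Now (15) gives
$$W\le CN^{1-\alpha}\mathcal N+CN^{-\alpha}(\log N)W.$$
For large $N$ this proves (13).

*Step 3: (14) for $n>20N$.* Assume (14) for radius $n/10$. By chaining, $\max h+\pi n^2\le C'\min h$ on $B_{1.8n}(x_0)$, where $C'$ depends only on $C_*$ and $d$. Use (16) on $B=B_{1.5n}(x_0)$. By (13) and (12),
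$$|h_2|\le CC'N^{-\alpha}(\log N)\min_{B_n(x_0)}h.$$

The function $h_1$ satisfies (14) with an SSRW constant $C_3$. Choose $C_*$ larger than both $2C_3+1$ and the constant of Step 1. Then choose $N$ so large that $CC'N^{-\alpha}\log N\le1$. This gives (14) for radius $n$ and closes the induction. ∎

### 4.2. Proof of Proposition 9

By (P) and the bound preceding (5), $u(0)-u(x)\le C^{\langle x\rangle}$ on $B_{100r}$. This includes the holes, where $u$ is an average of its values on the ring.

Put $\pi=\delta u(0)$. Let $\tilde u$ equal $u$ outside $B_{100r}$ and solve $-L\tilde u=\mathbf 1_0-\pi\mathbf 1_{\mathcal C}$ inside. By (P), the expected number of visits to $\mathcal C$ before leaving $B_{100r}$ is bounded in terms of $r$. So $|\tilde u-u|\le C(r)\delta\le r^{-d}$ for small $\delta$.

By the Markov property, $\mu(n)=\sup_{B_n^c}u$ is attained on $\partial B_n$. For dyadic $n\in[8N,r]$ put
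$$j(n)=\mu(n)-\mu(2n)+r^{-d},\qquad W=\max_nn^{d-2}j(n).$$

The function $\mu(n)+r^{-d}-\tilde u$ is a nonnegative solution in $B_{100r}\setminus B_n$. At some point of $\partial B_{2n}$ it is at most $2j(n)$. Chaining (14) around the annulus gives
$$\operatorname*{osc}_{B_{32n}\setminus B_{2n}}\tilde u+\pi n^2\le Cj(n).$$
By (13), it follows that
$$\pi\le CWr^{-d},\qquad|\nabla\tilde u(z)|\le CN^{1-\alpha}W|z|^{1-d}\quad(64N\le|z|\le16r).\tag{17}$$
For $|z|<64N$ we have $|\nabla\tilde u(z)|\le C(N)$.

It remains to bound $W$. On $B=B_{2n}$, the maximum principle for $L_0$ gives
$$\tilde u\le\mu(2n)+r^{-d}+G_B(\cdot,0)+\sum_{z\in B}G_B(\cdot,z)\beta(z)|\nabla\tilde u(z)|.$$
Evaluate this at a point of $\partial B_n$ where $u=\mu(n)$, and split the sum into three parts.

- The sites with $|z|<64N$ contribute at most $C(N)n^{2-d}$.
- Those with $64N\le|z|\le n/2$ contribute at most $Cn^{2-d}N^{2-d-\alpha}W$, since $\Xi(0)\le K$.
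- The remaining sites contribute at most $Cn^{2-d}N^{-\alpha}(\log N)W$, by (12).

Hence $W\le C(N)+CN^{-\alpha}(\log N)W$. We now fix $N$ large. Then $W\le C$, and (10) follows from (17).

For (11), let $\psi$ be a smooth cutoff at scale $r$, equal to $1$ on $B_{2r}$ and to $0$ off $B_{3r}$. By (10), the function $h=\psi\,(u-u(2re_1))$ satisfies
$$-L_0h=\mathbf 1_0+\psi\,(L-L_0)u+O(r^{-d})\mathbf 1_{B_{4r}}.$$
It has finite support, so $h=G*(-L_0h)$. Take gradients. The last term contributes $O(r^{1-d})$. So do the sites $|z|\ge r$ in the middle term, by (10) and $\Xi\le K$. ∎

### 4.3. The influence of a small cube

From now on $\delta\le\delta_0(r)$ and $\eta\le1/(10r)$.

**Lemma 11.** *Let $S$ be a cube of radius at most $2R$ centered at $y\in B_{4r}$. Let $\omega'$ be obtained by putting the SSRW on $S$. There is a ball $B$ of constant radius around $y$ such that, on $\mathcal G$,*
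$$|\rho(0)-\rho'(0)|\le C\langle y\rangle^{1-d}\sum_{x,z\in B}\beta(x)\rho'(z).$$

*Proof.* Since $\mathcal C\subseteq\mathcal C'$, we may assume $0\in\mathcal C'$. The holes near $y$ then have bounded diameter. If no hole meets $S$, the resolvent identity gives $\rho(0)-\rho'(0)=\sum_{z\in S}\rho'(z)\,\xi(z)\cdot\nabla u(z)$, and (10) applies.

Otherwise $\sum_B\beta\ge\kappa$. If $0\notin\mathcal C$, then $0\in B$ and the claim is trivial. If $0\in\mathcal C$, use the identity
$$E_{x,\omega'}[u(Y_0)]=\sum_{z\in\mathcal C'}g'(x,z)(\delta-\hat L')u(z).$$
The two chains differ only within bounded distance of $y$. Beyond that distance, $(\delta-\hat L')u=\mathbf 1_0$ and $E_{x,\omega'}[u(Y_0)]=u(x)$.

Within that distance, both equalities hold up to $O(\langle y\rangle^{1-d})$ by (10), and $\sum_{z\in B}g'(x,z)\ge\frac12$. Hence, for every $x$,
$$|g(x,0)-g'(x,0)|\le C\langle y\rangle^{1-d}\sum_{z\in B}g'(x,z).$$
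Multiply by $w(-x)/Z$ and sum over $x$. ∎

## 5. Proof of Theorems 1 and 2 (Part III): the averaged drift

**Proposition 12.** *Let $\Delta$ be as in Theorem 1 or, in the i.i.d. case, as in (2). There is a bounded stationary $\mathbb R^d$-valued field $\phi$, not depending on $\delta$ or $w$, such that $\Phi(x)=x+\phi(x)$ satisfies*
$$\big|\mathbb E[\rho(0)\hat L\Phi(0)]-\vec\Lambda\big|\le\Delta/2.$$

The right side of (2) is at most $C\Theta M_1M_2$, so this covers both claims of Theorem 2. We write $\bar d=\vec d-\vec\lambda$, and note that $\sum_{z\in B_{4r}}\langle z\rangle^{2-2d}\le C\Theta$.

### 5.1. The i.i.d. case

Take $\phi=0$. By (9), replacing $\hat L\Phi(0)$ by $\vec d(0)$ costs $O(p^2)=O(\sigma^4)$. It remains to bound $\mathbb E[\rho(0)\bar d(0)]$.

Let $\omega'$ be obtained by replacing $\omega(0)$ by its mean. Since $\rho'(0)$ is independent of $\omega(0)$,
$$\mathbb E[\rho(0)\bar d(0)]=\mathbb E[(\rho(0)-\rho'(0))\bar d(0)].$$

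Put $a=\xi(0)-m$. On $\{0\in\mathcal C\}$, (6) and (5) give
$$\rho(0)-\rho'(0)=\rho'(0)\big(a\cdot\nabla u'(0)+O(|a\cdot\nabla u'(0)|^2)\big).$$
By (9), the event $\{0\notin\mathcal C\}$ has weight $O(p^2)$.

The entries of $a$ sum to zero. We may therefore replace $\nabla u'(0)$ by its orthogonal projection $\mathcal Y$ onto the vectors with zero sum. By independence,
$$|\mathbb E[\rho(0)\bar d(0)]|\le C\sigma^2\Big(\big|\mathbb E[\rho'(0)\mathcal Y]\big|+\mathbb E[\rho'(0)|\mathcal Y|^2]+\sigma^2\Big).\tag{18}$$

The vector $\mathcal Y$ is bounded, so $\mathcal G^c$ is negligible by Lemma 8. The projection annihilates $\nabla G(0)$. Thus, on $\mathcal G$, (11) gives
$$\mathcal Y=\sum_{0\ne z\in B_r}\gamma_z\,(L'-L_0)u'(z)+O(t^{d-1}),$$
with deterministic vectors $|\gamma_z|\le C|z|^{1-d}$. By (10), the term indexed by $z$ is $O(\beta(z)|z|^{2-2d})$. Proposition 6 then yields
$$\mathbb E[\rho'(0)|\mathcal Y|^2]\le C(M_2+t^2\Theta^2).\tag{19}$$

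Next put $I_z=\mathbb E[\rho'(0)(L'-L_0)u'(z);\mathcal G]$. Obtain $\omega''$ from $\omega'$ by putting the SSRW at $z$. Let $\mathcal G''\supseteq\mathcal G$ be the good event for $\omega''$. On $\mathcal G\cap\{z\in\mathcal C'\}$, (5), (6) and (10) give
$$\rho'(0)=\rho''(0)+O(\beta(z)\rho''(z)),\qquad(L'-L_0)u'(z)=\xi(z)\cdot\nabla u''(z)\,\big(1+O(\beta(z))\big).$$

The events $\{z\notin\mathcal C'\}$ and $\mathcal G''\setminus\mathcal G$ have weight $O(M_2)$, and (10) holds for $u''$ on all of $\mathcal G''$. Moreover, $\omega''$ is independent of $\omega(z)$. Using Proposition 6 for the error terms, we get
$$I_z=\mathbb E[\rho''(0)\,m\cdot\nabla u''(z);\mathcal G'']+O(M_2|z|^{1-d}).\tag{20}$$

If $d\ge3$, this gives $|I_z|\le C(|m|+M_2)|z|^{1-d}$. Hence $|\mathbb E[\rho'(0)\mathcal Y]|\le C(|m|+M_2+t^2)$. Since $t^2\le M_2\le C(\sigma^2+|m|^2)$, the claim follows from (18) and (19).

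If $d=2$, insert (11) into (20). The antisymmetric part of $m$ has size $O(|\vec\lambda|)$, and the symmetric part acts on second differences. So $|m\cdot\nabla G(z)|\le C(|\vec\lambda||z|^{-1}+t|z|^{-2})$. Also, $\sum_{y\in B_r}\langle z-y\rangle^{-1}\langle y\rangle^{-1}\le C\log(4r/|z|)$. By Proposition 6,
$$|I_z|\le C\Big(\frac{|\vec\lambda|+M_2}{|z|}+\frac t{|z|^2}+t^2\log\frac{4r}{|z|}\Big).$$
Multiplying by $|z|^{-1}$ and summing gives $|\mathbb E[\rho'(0)\mathcal Y]|\le C(t+\Theta(|\vec\lambda|+\sigma^2))$. The claim again follows from (18) and (19).

### 5.2. The finite range case

Let $G_r=\psi\,(G-G(2re_1))$, with $\psi$ as in Section 4.2. Then $|\nabla G_r(x)|\le C\langle x\rangle^{1-d}$. Also $-L_0G_r=\mathbf 1_0-f$, where $f=O(r^{-d})$ is supported in $B_{4r}\setminus B_r$. Put
$$\phi(x)=\sum_yG_r(x-y)\bar d(y).$$
We have $|\phi|\le Cr^2$. On $\mathcal G$ we also have $|\nabla\phi|\le C$ in $B_r$, since $\Xi\le K$ and $tr\le1$.

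For $0\in\mathcal C$, the difference $\hat L\Phi(0)-L\Phi(0)$ vanishes unless a neighbor of $0$ is degenerate. It is at most $C$ on $\mathcal G$, and at most $C(\mathsf D(0)+r^2)$ always. By Proposition 6, Lemma 8, (9) and the Cauchy–Schwarz inequality, its mean against $\rho(0)$ is $O(p+t^3)=O(M_3)$.

Furthermore,
$$L\Phi(0)=\vec\lambda+\sum_{y\in B_{4r}}F_y\,\bar d(y),\qquad F_y=f(-y)+\xi(0)\cdot\nabla G_r(-y).$$

Suppose that $|y|_\infty>R$, and let $S$ be the cube of radius $R$ around $y$. With $\omega'$ as in Lemma 11, $\rho'(0)F_y$ is independent of the centered vector $\bar d(y)$. Lemma 11, Proposition 6, Lemma 8 and Hölder's inequality give
$$|\mathbb E[\rho(0)F_y\bar d(y)]|\le C|y|^{1-d}\big(r^{-d}M_2+|y|^{1-d}M_3\big)+Ct^{d+10}.$$
The sum over these $y$ is $O(\Theta M_3)$, because $tM_2\le M_3$.

Suppose that $|y|_\infty\le R$, and let $S$ be the cube of radius $2R$ around $0$. Now $\rho'(0)$ is independent of $F_y\bar d(y)$. The same tools give $\mathbb E\rho'(0)=1+O(t)$ and
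$$\mathbb E[\rho(0)F_y\bar d(y)]=\mathbb E[F_y\bar d(y)]+O(M_3).$$
The expectation on the right is the term indexed by $y$ in (1). This proves Proposition 12. ∎

### 5.3. Finishing the proof of Theorems 1 and 2

Fix $l$. Let $\varphi:\mathbb R\to(0,\infty)$ be bounded and increasing, with $\log\varphi'$ $\eta$-Lipschitz. Then $\varphi'\le\eta\varphi$, and $w(x)=\varphi'(x\cdot l)$ is an $\eta$-weight.

Put $F(x)=\varphi(\Phi(x)\cdot l)$. For small $\eta$ and $x\in\mathcal C$, Taylor's formula gives
$$|\hat LF(x)-w(x)\,\hat L\Phi(x)\cdot l|\le C(r)\,\eta\,w(x)e^{\mathsf D(x)}.$$

Let $\tau$ be independent of the walk and the environment, with $P(\tau=n)=\delta(1+\delta)^{-n-1}$. Summation by parts gives
$$E_0F(Y_\tau)-E_0F(Y_0)=\sum_{n\ge0}(1+\delta)^{-n-1}E_0[\hat LF(Y_n)].$$
By (7), (9) and Proposition 12, for all sufficiently small $\eta$ and $\delta$,
$$\big|E_0F(Y_\tau)-E_0F(Y_0)-(\vec\Lambda\cdot l)Z\big|\le\Delta Z.\tag{21}$$

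We apply this to $\varphi_M(s)=(e^{-\eta s}+1/M)^{-1}$. Since $\mathbb Ee^{\mathsf D(0)}<\infty$, the term $E_0F(Y_0)$ is bounded uniformly in $M$.

*Proof of (a).* Let $b>(\vec\Lambda\cdot l+\Delta)_+$ and $\delta=b\eta$. Then
$$Z=\delta^{-1}E_0w(Y_\tau)\le b^{-1}e^{\eta\|\phi\|_\infty}E_0F(Y_\tau).$$
For small $\eta$, (21) therefore bounds $E_0F(Y_\tau)$ uniformly in $M$. Letting $M\to\infty$, we obtain
$$\sum_n(1+b\eta)^{-n}E_0e^{\eta Y_n\cdot l}<\infty.$$

So a.s. $Y_n\cdot l\le bn$ for large $n$. By Borel–Cantelli, a.s. $\mathsf D(x)=O(\log|x|)$ as $|x|\to\infty$. The walk visits $\mathcal C$ at most $n+1$ times by time $n$, so $X_n\cdot l\le bn+O(\log n)$. If the original walk gets stuck, (a) is trivial.

*Proof of (b).* Apply (21) with $-l$ in place of $l$. It gives $Z\le E_0F(Y_0)/(\vec\Lambda\cdot l-\Delta)$, uniformly in $M$ and $\delta$. By (7), (9) and Fatou's lemma,
$$\sum_nE_0\big[e^{-\eta Y_n\cdot l+\mathsf D(Y_n)}\big]<\infty.\tag{22}$$

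Between $Y_n$ and $Y_{n+1}$, the walk stays within distance $\mathsf D(Y_n)$ of $Y_n$. The same is true of the original walk if it gets stuck after $Y_n$. Before $Y_0$, the walk stays within $\mathsf D(0)$ of the origin. Thus (22) gives the transience, and Markov's inequality gives the exponential bound. ∎

## 6. Proof of Theorem 3 and Proposition 5

### 6.1. Proof of Theorem 3

Since $\chi<\infty$, all transition probabilities are positive, and the change of dynamics in Section 2.2 has no effect.

Let $H$ be the fill of a cluster of size $k$, and let $x\in H$. Some $e\in V$ has $\omega(x,e)\ge1/(2d)$. The walk can leave $H$ without returning to $x$ by going straight in direction $e$, or straight in direction $-e$. Take the geometric mean of the probabilities of these two routes. It follows that the expected number of visits to $x$ before leaving $H$ is at most
$$\sqrt{2d}\,\sum_{i=1}^d\ \prod_{y\in H\cap(x+\mathbb Ze_i)}\underline\omega(y)^{-1/2}.$$

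Each product has at most $k$ factors. By (3), its expectation on the event that the given $k$ sites are degenerate is at most $(C\chi)^k$, provided $\chi\le1$.

Let $\Psi(x)$ be the quenched expectation of the first positive time at which the walk from $x$ is in $\mathcal C$. Sum the last bound over $x$ and over the clusters adjacent to $0$, and use Proposition 6. For $\chi\le c$ we get
$$\mathbb E[\rho(0)\Psi(0)]\le1+\sum_{k\ge2}(C\chi)^k\le1+C\chi^2.\tag{23}$$
In the same way, $\mathbb E\Psi(0)\le C$.

We have
$$E_0T_n\le\mathbb E\Psi(0)+\sum_jE_0[\Psi(Y_j);\ Y_j\cdot l<n].$$
The terms with $Y_j\cdot l<0$ have a finite sum, by the proof of (22) with (23) in place of (9).

For the other terms, take $\varphi'(s)=e^{-\eta\operatorname{dist}(s,[0,n])}$ in (21). It gives $Z\le(n+2/\eta)/(\vec\Lambda\cdot l-\Delta)$. Now (i) follows from (7) and (23) on letting $\delta\to0$.

For (ii), part (a) of (VE)$_\Delta$ shows that $\vec v$ lies in the convex hull of $0$ and the closed ball of radius $\Delta$ around $\vec\lambda$. So $|\vec v-\theta\vec\lambda|\le\Delta$ for some $\theta\in[0,1]$. This suffices if $|\vec\lambda|\le\Delta$ or $\chi>c$.

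Otherwise take $l=\vec\lambda/|\vec\lambda|$. The walk is transient in direction $l$, and $n/T_n$ tends to the deterministic limit $\vec v\cdot l$. By (i) and Fatou's lemma,
$$\vec v\cdot l\ge\frac{|\vec\lambda|-\Delta}{1+C\chi^2}.$$
Hence $(1-\theta)|\vec\lambda|\le2\Delta+C\chi^2|\vec\lambda|$, which proves (ii). ∎

### 6.2. Proof of Proposition 5

(i) There are no degenerate sites. We have $L-L_0=\sum_id_i\partial_i$, where $d_i=\vec d\cdot e_i$ and $\partial_iu(x)=\frac12(u(x+e_i)-u(x-e_i))$. Obtain $\omega'$ by setting $\zeta_0=0$. By independence and (6),
$$\mathbb E[\rho(0)d_1(0)]-\vec\lambda\cdot e_1=(1-q)\,\mathbb E[\rho(0)d_1(0)^2\,\partial_1u'(0)].$$

On $\mathcal G$, apply (11) twice. Each $\partial_iG$ is odd. The contribution of the constant $d_2$ to the main term vanishes, because $\sum_{B_r}\partial_1G\,\partial_2G=0$. We get
$$\partial_1u'(0)=-\sum_{0\ne z\in B_r}(\partial_1G(z))^2d_1(z)+\mathcal E,$$
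where
$$|\mathcal E|\le Cr^{1-d}+C\sum_{\substack{y,z\in B_r\\ z\ne0,\ y\ne z}}\frac{\beta'(y)\beta'(z)}{(|z|\,|z-y|\,\langle y\rangle)^{d-1}}.$$

By Proposition 6, $\mathbb E[\rho(0)d_1(0)^2|\mathcal E|;\mathcal G]$ is $O(M_2t)$ if $d=2$, and $O(M_2t^2\log(1/t))$ if $d\ge3$. In both cases it is $o(\Theta tM_2)$. The event $\mathcal G^c$ is negligible by Lemma 8 and (5).

Lemma 7(i) gives $\mathbb E[\rho(0)d_1(0)^2d_1(z)]\ge cM_2t$ for $z\ne0$. Also $\sum_{B_r}(\partial_1G)^2\ge c\Theta$. Therefore
$$\mathbb E[\rho(0)d_1(0)]\le\vec\lambda\cdot e_1-c\,\Theta M_1M_2.$$

The proof of (a) in Section 5.3 uses only an upper bound of this kind. So $\vec v\cdot e_1\le\vec\lambda\cdot e_1-c\,\Theta M_1M_2$, with a smaller $c$. Since $d_2$ is constant, $\vec v\cdot e_2=\vec\lambda\cdot e_2$, and (i) follows.

(ii) Let each site carry the SSRW with probability $1-q$. With probability $2q/3$ let it favor $e_1$, and with probability $q/3$ let it favor $-e_1$. The favored step has probability $1-U$, and the other steps share $U$ equally. The variables $U$ are independent, with $\mathbb P(U\le s)=\sqrt{2s}$ on $[0,\frac12]$.

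The stated moment bounds are immediate. Since $\Delta=O(q^2\log(1/q))$, Theorem 2 gives transience in direction $e_1$.

With $l=e_1$, the environment at $X_{T_{2j}}$ and $X_{T_{2j}}+e_1$ has not been used before time $T_{2j}$. So the times needed to leave these pairs of sites are i.i.d. They have infinite mean, because the two sites may favor each other and $\mathbb E[1/\max(U,U')]=\infty$. They are also lower bounds for $T_{2j+2}-T_{2j}$. Hence $T_n/n\to\infty$ and $\vec v\cdot e_1=0$. ∎

## References

[BRS16] É. Bouchet, A. F. Ramírez and C. Sabot. *Sharp ellipticity conditions for ballistic behavior of random walks in random environment.* Bernoulli 22 (2016).

[CR14] D. Campos and A. F. Ramírez. *Ellipticity criteria for ballistic behavior of random walks in random environment.* Probab. Theory Related Fields 160 (2014).

[ES06] N. Enriquez and C. Sabot. *Random walks in a Dirichlet environment.* Electron. J. Probab. 11, 802–817 (2006).

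[FK16] A. Fribergh and D. Kious. *Local trapping for elliptic random walks in random environments in $\mathbb Z^d$.* Probab. Theory Related Fields 165 (2016).

[FR19] R. Fukushima and A. F. Ramírez. *New high-dimensional examples of ballistic random walks in random environment.* arXiv:1902.08920.

[K81] S. Kalikow. *Generalized random walk in a random environment.* Ann. Probab. 9, 753–768 (1981).

[LL10] G. F. Lawler and V. Limic. *Random Walk: A Modern Introduction.* Cambridge University Press (2010).

[LRSS17] C. Laurent, A. F. Ramírez, C. Sabot and S. Saglietti. *Velocity estimates for symmetric random walks at low ballistic disorder.* arXiv:1701.06308.

[OA26] OpenAI. *Directional transience implies ballisticity.* Preprint, github.com/openai/math (2026).

[RS19] A. F. Ramírez and S. Saglietti. *New examples of ballistic RWRE in the low disorder regime.* arXiv:1808.01523.

[Sa04] C. Sabot. *Ballistic random walks in random environment at low disorder.* Ann. Probab. 32, 2996–3023 (2004).

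[Sz01] A.-S. Sznitman. *On a class of transient random walks in random environment.* Ann. Probab. 29, 724–765 (2001).

[Sz03] A.-S. Sznitman. *On new examples of ballistic random walks in random environment.* Ann. Probab. 31, 285–322 (2003).

[SZ99] A.-S. Sznitman and M. Zerner. *A law of large numbers for random walks in random environment.* Ann. Probab. 27, 1851–1869 (1999).

[Ti13] Á. Timár. *Boundary-connectivity via graph theory.* Proc. Amer. Math. Soc. 141, 475–480 (2013).

[Ze02] M. Zerner. *A non-ballistic law of large numbers for random walks in i.i.d. random environment.* Electron. Commun. Probab. 7, 191–197 (2002).
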